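\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newenvironment{enuma}{\begin{enumerate}[{\rm(a)}]}{\end{enumerate}}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}

\newcommand{\calf}{\mathcal{F}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\foc}{\mathfrak{foc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pr}{pr}

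\begin{document}

\title[Krull-Remak-Schmidt for arbitrary fusion systems]
{The Krull-Remak-Schmidt theorem for arbitrary fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Krull-Remak-Schmidt theorem for fusion systems that requires
neither saturation nor a chain condition, and allows infinitely many
factors. It suffices that in each factor, the largest central subgroup or
the quotient by the focal subgroup have a potent endomorphism ring. This
holds for every fusion system over a discrete $p$-toral group. The condition
is optimal: each abelian $p$-group that fails it is both the center and the
abelianization of all factors in a counterexample. We also show that
uniqueness can fail for saturated fusion systems over countable $p$-groups,
and for pro-$p$ groups.
\end{abstract}

\maketitle

A fusion system $\calf$ over a group $S$ is a category of injective
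homomorphisms between subgroups of $S$, including all those induced by
conjugation in $S$ (Definition \ref{d:fus}). Two abelian groups are attached
to it: the center $Z(\calf)$, which is the union of the subgroups central in
$\calf$, and the quotient $A(\calf)=S/\foc(\calf)$ by the focal subgroup.
For the inner fusion system $\calf_S(S)$, these are $Z(S)$ and $S/[S,S]$. An
automorphism $\alpha$ of $\calf$ is \emph{normal} if it is the identity on
$\foc(\calf)$ and $[\alpha,S]$ is central in $\calf$.

Oliver \cite[Theorem A]{O} proved that when $\calf$ is saturated and $S$ is
discrete $p$-toral, any two factorizations of $\calf$ into indecomposable
subsystems differ by a normal automorphism and a permutation. The case of
reduced fusion systems over finite $p$-groups had been treated in
\cite[Proposition 3.6]{AOV}. We show here that saturation can be dropped,
and we determine the condition on $Z(\calf)$ or $A(\calf)$ that replaces the
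hypothesis on $S$.

A ring is \emph{potent} (an $I$-ring in the terminology of \cite{N1}) if
idempotents lift modulo its Jacobson radical, and every left ideal not
contained in the radical has a nonzero idempotent. We call an abelian group
potent if its endomorphism ring is. We call a fusion system $\calf$
\emph{potent} if either $A(\calf)$ is potent, or $Z(\calf)$ is potent and is
itself central in $\calf$. (Centrality of $Z(\calf)$ is automatic under a
continuity assumption; see Section \ref{s:prod}.)

\begin{Th}\label{ThA}
Let $\calf$ be a fusion system, not necessarily saturated, over an arbitrary
group. Let
\[ \calf=\prod_{i\in I}\cale_i=\prod_{j\in J}\cald_j \]
be two factorizations, finite or infinite, into indecomposable subsystems.
Assume that each $\cale_i$ is potent; this is the case if $\calf$ is potent.
Then there are a bijection $\sigma\colon I\to J$ and a normal automorphism
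$\alpha$ of $\calf$ with $\alpha(\cale_i)=\cald_{\sigma(i)}$ for all $i\in
I$. When $I$ is finite, it suffices that all but one of the $\cale_i$ be
potent.
\end{Th}

This is the case $\Omega=1$ of Theorem \ref{t:KRS}, where a group $\Omega$
of operators is allowed. Every fusion system over a discrete $p$-toral group
is potent, with or without operators. So Theorems A and 5.2 of \cite{O} hold
without saturation, and also for products of infinitely many such systems.
Among the other potent abelian groups are all pure-injective ones, and in
particular all direct sums of a bounded group and a divisible group. As
corollaries, we obtain an exact criterion for a factorization to be the only
one (Corollary \ref{c:unique}), and a Krull-Remak-Schmidt theorem for
pro-fusion systems over finitely generated pro-$p$ groups (Corollary
\ref{c:pro-p}).

The next theorem shows that no further abelian $p$-group can be admitted in
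Theorem \ref{ThA}, either as $Z(\cale_i)$ or as $A(\cale_i)$, even for inner
fusion systems.

\begin{Th}\label{ThB}
Let $U$ be an abelian $p$-group that is not potent. Then there are
indecomposable locally finite $p$-groups $G_1,G_2,G_3,G_4$, each with center
and abelianization isomorphic to $U$, such that $G_1\times G_2\cong
G_3\times G_4$ and $G_1$ is isomorphic to neither $G_3$ nor $G_4$.
\end{Th}

There are also counterexamples of a more special kind. We say that two
factorizations are \emph{inequivalent} if no bijection matches their factors
up to isomorphism.

\begin{Th}\label{ThC}
Let $p$ be any prime.
\begin{enuma}
\item Let $U$ and $V$ be countable abelian $p$-groups, neither of which is
the direct sum of a bounded group and a divisible group. Then some countable
locally finite $p$-group $S$ with $Z(S)\cong U$ and $S/[S,S]\cong V$ has two
inequivalent factorizations into three indecomposable groups.
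\item Some countable locally finite $p$-group is a product of two
indecomposable groups, and also of three.
\item There is a countable, abelian-by-finite $p$-group $S$ of class $2$
such that $\calf_S(S)$ is saturated and has two inequivalent factorizations
into two indecomposable subsystems.
\item Some countably based pro-$p$ group of class $2$ has two inequivalent
factorizations into two indecomposable pro-$p$ groups.
\end{enuma}
\end{Th}

Thus, when the largest central subgroup and the focal quotient are
prescribed countable $p$-groups, uniqueness is guaranteed if and only if one
of the two is the direct sum of a bounded group and a divisible group. In an
inner fusion system every subgroup is fully automized and receptive, so the
only saturation axiom that can fail is continuity. We verify that axiom in
(c), and make no claim about it in (a), (b), or Theorem \ref{ThB}. Point (d)
answers in the negative a question of Bar-On and Nikolov \cite[Question
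19]{BN}, who proved the Krull-Schmidt theorem for small profinite groups and
asked whether it holds for all profinite groups.

For groups, the idea that the center controls direct decompositions is an
old one; see Baer \cite{Baer}. Crawley and J\'onsson \cite{CJ} obtained
uniqueness and refinement theorems for groups and other algebras from the
exchange property of the center, a property which implies potency. Our
treatment of abelian factors follows the ideas behind Azumaya's theorem
\cite{Az}. We take the definition of a normal endomorphism from \cite{O}.
The proof there rests on a Fitting lemma, which uses the extension axiom,
Alperin's fusion theorem, and the descending chain condition. In its place,
we show that for any normal endomorphism $u$ of any fusion system, $u-u^2$
factors through a homomorphism $A(\calf)\to Z(\calf)$, and we then lift
idempotents as in Nicholson's work \cite{N1,N2}.

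Section \ref{s:potent} contains the ring theory that we need. Products and
central subgroups are studied in Section \ref{s:prod}, and normal
endomorphisms in Section \ref{s:normal}. Theorem \ref{ThA} and its
corollaries are proven in Section \ref{s:KRS}, and Theorems \ref{ThB} and
\ref{ThC} in Section \ref{s:ex}.

\smallskip
\noindent\textbf{Notation and conventions:}
Maps act on the left. Products of discrete groups, and wreath products, are
restricted. If $f$ and $g$ are homomorphisms with commuting images, then
$f+g$ is their pointwise product; $-f$ is the pointwise inverse when $f$ has
abelian image. The identity and trivial endomorphisms are written $1$ and
$0$, and $\rad(E)$ is the Jacobson radical of a ring $E$. Indecomposable
objects are nontrivial.

In Sections \ref{s:potent}--\ref{s:KRS}, we fix a group $\Omega$ that acts
by automorphisms on the fusion systems under discussion, and ``module''
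means $\Z[\Omega]$-module. Direct factors are required to be
$\Omega$-invariant, and indecomposability is understood accordingly.
Homomorphisms between modules, or underlying groups of fusion systems, are
required to commute with $\Omega$. No such requirement is placed on the
objects and morphisms \emph{in} a fusion system. For Theorem \ref{ThA}, take
$\Omega=1$.

\section{Potent rings and modules}\label{s:potent}

A module is \emph{potent} if its endomorphism ring is potent. The definition
of a potent ring is left-right symmetric, since if $ba$ is a nonzero
idempotent then so is $(ab)^2$. The two lemmas in this section are in the
spirit of \cite{N1,N2}; we include proofs for convenience.

\begin{Lem}\label{l:lift}
The following are equivalent for a ring $E$.
\begin{enuma}
\item $E$ is potent.
\item If $L$ is a left ideal with no nonzero idempotent, and $u\in E$
satisfies $u-u^2\in L$, then $u+L$ contains an idempotent.
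\item The same holds for right ideals.
\end{enuma}
\end{Lem}

\begin{proof}
By symmetry, it suffices to compare (a) and (b). Assume (a), and let $L$ and
$u$ be as in (b). Then $L\subseteq\rad(E)$, so there is an idempotent
$f\equiv u$ modulo $\rad(E)$. The element $v=fu+(1-f)(1-u)$ is congruent to
$1$, hence is a unit. The idempotent $e=v^{-1}fv$ satisfies $e\in Eu$ and
$1-e\in E(1-u)$, so
\[ e-u=e(1-u)-(1-e)u\in E(u-u^2)\subseteq L. \]

Now assume (b). Taking $L=\rad(E)$ shows that idempotents lift modulo the
radical. Let $L$ be any left ideal with no nonzero idempotent, and let $u\in
L$. By (b), the subset $u+E(u-u^2)$ of $L$ contains an idempotent, which
must be $0$. Hence $u\in E(1-u)$, and $1-u$ is left invertible. This holds
for all $u\in L$, so $L\subseteq\rad(E)$.
\end{proof}

\begin{Lem}\label{l:potent}
\begin{enuma}
\item A direct summand of a potent module is potent.
\item A module is potent if its underlying group is discrete $p$-toral, or
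is a finitely generated $\Z_p$-module.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} We must show that $fEf$ is potent when $f$ is an idempotent in
a potent ring $E$. Let $L$ be a left ideal of $fEf$ with no nonzero
idempotent, and let $u\in fEf$ be such that $w=u-u^2\in L$. If $g\in Ew$ is
idempotent, then $g=gf$, so $fg$ is an idempotent in $L$, and hence
$g=gfg=0$. By Lemma \ref{l:lift}, there is therefore an idempotent $e\in
u+Ew$. Since $e=ef$, the element $fe\in u+L$ is idempotent.

\textbf{(b)} In both cases the endomorphism ring $E$ is a $\Z_p$-algebra
that is finitely generated as a $\Z_p$-module. So for $u\in E$, the
commutative ring $\Z_p[u]$ is a finite product of local rings. In each
factor, $u$ or $1-u$ is a unit, and hence $u$ is congruent to $1$ or $0$
modulo $u-u^2$. Thus $u+E(u-u^2)$ contains an idempotent, and Lemma
\ref{l:lift} applies.
\end{proof}

A module has the finite exchange property if and only if idempotents lift
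modulo \emph{every} left ideal of its endomorphism ring \cite{N2}. All such
modules are thus potent. They include the pure-injective modules \cite{ZZ},
and so, when $\Omega=1$, the direct sums of a bounded and a divisible group.

\section{Products of fusion systems and central subgroups}\label{s:prod}

The following definitions are the usual ones, stated for an arbitrary group.

\begin{Defi}\label{d:fus}
A \emph{fusion system} $\calf$ over a group $S$ is a category with the
subgroups of $S$ as objects and injective homomorphisms as morphisms. It is
required to contain all homomorphisms induced by conjugation in $S$, and
each of its morphisms must be the composite of an isomorphism in $\calf$ and
an inclusion. We call an element of $\Hom_\calf(P,S)$ an \emph{$\calf$-map
on $P$}.
\begin{enuma}
\item Let $\cale$ be a fusion system over $T$. A \emph{morphism}
$\cale\to\calf$ is a homomorphism $f\colon T\to S$ such that for each
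$\cale$-map $\varphi$ on $P\le T$, there is an $\calf$-map $\varphi'$ on
$f(P)$ with $\varphi'f|_P=f\varphi$.
\item A subgroup $C\le S$ is \emph{central} in $\calf$ if for each $P\le S$,
each $\calf$-map on $P$ extends to an $\calf$-map on $\langle P,C\rangle$
that is the identity on $C$. The \emph{center} $Z(\calf)$ is the union of
the central subgroups.
\item The \emph{focal subgroup} $\foc(\calf)$ is generated by the elements
$x^{-1}\varphi(x)$, for $\varphi$ an $\calf$-map defined at $x$. It contains
$[S,S]$, and we set $A(\calf)=S/\foc(\calf)$.
\item $\calf$ is \emph{potent} if the module $A(\calf)$ is potent, or if the
module $Z(\calf)$ is potent and is central in $\calf$.
\end{enuma}
\end{Defi}

Central subgroups lie in $Z(S)$, and subgroups and finite products of
central subgroups are central. So $Z(\calf)$ is a subgroup of $Z(S)$. It is
itself central if $\calf$ is inner. It is also central if a homomorphism is
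an $\calf$-map whenever its restrictions to finitely generated subgroups
are, because the extensions in (b) are unique and can then be glued.

An $\calf$-map fixes each element of $Z(\calf)$ at which it is defined.
Hence
\begin{equation}\label{e:kill}
\text{a morphism $\cale\to\calf$ with central image is trivial on
$\foc(\cale)$.}
\end{equation}
It also follows that $Z(\calf)=S$ if and only if $\foc(\calf)=1$, if and
only if $S$ is central in $\calf$. In this case we call $\calf$
\emph{abelian}. All of its maps are then inclusions, so it is nothing more
than the module $S$.

\begin{Defi}\label{d:prod}
Let $S=\prod_{i\in I}T_i$, with projections $e_i\in\End(S)$, and let
$\cale_i$ be a fusion system over $T_i$. We write $\calf=\prod_{i\in
I}\cale_i$, and call this a \emph{factorization} of $\calf$, if the
following holds. A homomorphism $\varphi\colon P\to S$ is an $\calf$-map
exactly when there are $\cale_i$-maps $\varphi_i$ on $e_i(P)$ with
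$e_i\varphi=\varphi_ie_i|_P$ for all $i$. The $\varphi_i$ are the
\emph{components} of $\varphi$.
\end{Defi}

For finite $I$, this is the product used in \cite{O}. Each $\cale_i$ is a
full subcategory of $\calf$, the projections and inclusions are morphisms,
and factors can be grouped together. Any family of $\cale_i$-maps on
subgroups $P_i\le T_i$ combines to an $\calf$-map on $\prod P_i$. We say
that $\calf$ is \emph{indecomposable} if $S\ne1$ and $\calf$ is not a
product of two fusion systems over nontrivial groups.

\begin{Lem}\label{l:central}
Let $\calf=\prod_{i\in I}\cale_i$ be as in Definition \ref{d:prod}.
\begin{enuma}
\item A subgroup $C\le S$ is central in $\calf$ if and only if $e_i(C)$ is
central in $\cale_i$ for each $i$.
\item $Z(\calf)=\prod Z(\cale_i)$ and $\foc(\calf)=\prod\foc(\cale_i)$. If
$\calf$ is potent, then so is each $\cale_i$.
\item Let $f_j$ $(j\in J)$ be the projections of a second factorization of
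$\calf$. Then the groups $e_kf_j(T_i)$, for $j\in J$ and distinct $i,k\in
I$, together generate a subgroup that is central in $\calf$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} Let $C$ be central. Given an $\cale_i$-map, extend it by the
identity on $C$ and take the $i$-th component. The result extends the given
map and is the identity on $e_i(C)$. Conversely, assume that each $e_i(C)$
is central. Given an $\calf$-map, extend its $i$-th component by the
identity on $e_i(C)$ for each $i$, combine these extensions, and restrict.

\textbf{(b)} The first formula follows from (a), and the second from the
definitions. The last statement follows from these formulas, (a), and Lemma
\ref{l:potent}(a).

\textbf{(c)} Fix $k\in I$, and set $T'=\prod_{i\ne k}T_i$ and
$N=\prod_jf_j(T')$. By (a), it suffices to show that $e_k(N)$ is central in
$\cale_k$. Let $\varphi$ be an $\cale_k$-map on $P$, and consider the
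$\calf$-map $\varphi\times\Id_{T'}$. Its components for the second
factorization combine to an $\calf$-map $\psi$ on $\prod_jf_j(PT')$, which
extends $\varphi$ and is the identity on $N$. The $k$-th component of $\psi$
then extends $\varphi$ and is the identity on $e_k(N)$.
\end{proof}

\section{Normal endomorphisms}\label{s:normal}

Throughout this section, $\calf$ is a fusion system over $S$. Point (a)
below is Definition 4.1 of \cite{O}, written out in terms of maps.

\begin{Defi}\label{d:normal}
\begin{enuma}
\item An endomorphism $u$ of $S$ is \emph{normal} (for $\calf$) if there is
$v\in\End(S)$ with $[u(S),v(S)]=1$ and $u+v=1$, such that for all
$\calf$-maps $\varphi$ on $P$ and $\psi$ on $Q$, there is an $\calf$-map
$\varphi*\psi$ on $u(P)v(Q)$ satisfying
\[ (\varphi*\psi)\bigl(u(x)v(y)\bigr)=u(\varphi(x))\,v(\psi(y))
\qquad(x\in P,\ y\in Q). \]
We call $v$ the \emph{complement} of $u$, and write $v=1-u$.
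\item $H(\calf)$ is the additive group of all $\theta\in\End(S)$ such that
$\theta(S)$ is central in $\calf$ and $\theta(\foc(\calf))=1$.
\end{enuma}
\end{Defi}

The complement of a normal endomorphism is normal. By taking $Q=1$, one sees
that normal endomorphisms are morphisms $\calf\to\calf$.

\begin{Lem}\label{l:normal}
Let $u$ be a normal endomorphism for $\calf$, with complement $v$.
\begin{enuma}
\item If $C$ is central in $\calf$, then so is $u(C)$.
\item $uv=vu\in H(\calf)$.
\item $u+\theta$ is normal for each $\theta\in H(\calf)$.
\item The projections of any factorization of $\calf$ are normal.
Conversely, if $u^2=u$, then $\calf$ is the product of its full subsystems
over $u(S)$ and $v(S)$.
\item If $\cale$ is a factor of $\calf$ over $T$, with projection $e$, then
$eu|_T$ is normal for $\cale$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} Let $\varphi$ be an $\calf$-map, and let $\varphi'$ be its
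extension by the identity on $C$. Then $\varphi'*\varphi'$ extends $\varphi$
and is the identity on $u(C)$.

\textbf{(b)} Since $u^2+uv=u=u^2+vu$, we have $uv=vu$. The image of this
morphism lies in $C=u(S)\cap v(S)\le Z(S)$. By \eqref{e:kill}, it suffices
to show that $C$ is central in $\calf$. Let $\varphi$ be an $\calf$-map on
$P$. For $x\in P$ and $c\in C$, applying first $\varphi*\Id_S$ and then
$\Id_S*\varphi$ gives
\[ xc=u(x)v(x)c\ \longmapsto\ u(\varphi(x))v(x)c\ \longmapsto\
u(\varphi(x))v(\varphi(x))c=\varphi(x)c. \]
This is the required extension of $\varphi$.

\textbf{(c)} The complement is $v-\theta$. Given $\varphi$ and $\psi$,
extend $\varphi*\psi$ by the identity on $\theta(S)$. Since
$\theta(\varphi(x))=\theta(x)$ and $\theta(\psi(y))=\theta(y)$, a
restriction of this extension is the map required for $u+\theta$.

\textbf{(d)} For a projection $e_i$, we obtain $\varphi*\psi$ by combining
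the components $\varphi_i$ and $\psi_k$ ($k\ne i$). If $u^2=u$, then
$S=u(S)\times v(S)$, with projections $u$ and $v$. Since these are
morphisms, each $\calf$-map has components in the two full subsystems.
Conversely, if $\varphi$ and $\psi$ are maps in those subsystems, then
$\varphi\times\psi=\varphi*\psi$ is an $\calf$-map.

\textbf{(e)} The complement is $ev|_T$. For $\cale$-maps $\varphi$ and
$\psi$, take the component of $\varphi*\psi$ in $\cale$.
\end{proof}

A \emph{normal automorphism} is a bijective normal endomorphism. If $\alpha$
is one, then $1-\alpha$ has central image by Lemma \ref{l:normal}(b), and so
$\alpha\in1+H(\calf)$ by \eqref{e:kill}. Conversely, if $\theta\in H(\calf)$
and $\alpha=1+\theta$ is bijective, then $\alpha$ and
$\alpha^{-1}=1-\theta\alpha^{-1}$ are both normal by Lemma
\ref{l:normal}(c). So the normal automorphisms are the bijective elements of
$1+H(\calf)$, in agreement with the introduction, and they form a subgroup
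of $\Aut(\calf)$.

The next proposition is our substitute for Fitting's lemma.

\begin{Prop}\label{p:local}
Assume $\calf$ is indecomposable and potent. Then the normal endomorphisms
that are not automorphisms form an additive subgroup $R(\calf)$ of
$H(\calf)$. In particular, $1-\theta$ is an automorphism for each $\theta\in
R(\calf)$. If $\calf$ is abelian, then the ring $\End(S)$ is local.
\end{Prop}

\begin{proof}
If $\calf$ is abelian, then $H(\calf)=\End(S)$ is a potent ring whose only
nonzero idempotent is $1$. Every proper left ideal thus lies in the radical.
So this ring is local, and $R(\calf)$ is its radical.

Assume from now on that $\calf$ is not abelian. Then no element of
$H=H(\calf)$ is surjective. So it suffices to show that each element of
$1+H$ is bijective, and that each normal endomorphism lies in $H$ or in
$1+H$.

Set $M=A(\calf)$ if this module is potent, and $M=Z(\calf)$ otherwise; in
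the second case $M$ is potent and central in $\calf$. Set $E=\End(M)$. A
normal endomorphism $u$ preserves $\foc(\calf)$, and preserves $Z(\calf)$ by
Lemma \ref{l:normal}(a), so it induces an element $\bar u\in E$. We regard
the elements of $H$ as the homomorphisms $A(\calf)\to Z(\calf)$ with central
image. This shows that the image $\bar H\subseteq E$ is a right ideal in the
first case and a left ideal in the second. It also shows that
\begin{equation}\label{e:sq}
\theta,\theta'\in H\quad\text{and}\quad\bar\theta=\bar\theta'=0
\qquad\Longrightarrow\qquad\theta\theta'=0.
\end{equation}

We first claim that for each normal $u$,
\begin{equation}\label{e:claim}
\bar u^2=\bar u\qquad\Longrightarrow\qquad
u\in\eps+H\ \text{ and }\ \bar u=\eps,\ \text{ for some $\eps\in\{0,1\}$.}
\end{equation}
Set $w=u(1-u)$ and $\theta=2uw-w$. By Lemma \ref{l:normal}(a,b), both lie in
$H$ and commute with $u$. Also $\bar w=\bar\theta=0$, so $w^2=\theta^2=0$ by
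\eqref{e:sq}. On the $u$-invariant abelian group $w(S)$ we have
$(2u-1)^2=1-4w=1$, and hence $2u\theta-\theta=w$. Therefore
\[ (u+\theta)^2=u^2+2u\theta=(u-w)+(\theta+w)=u+\theta. \]
Since $\calf$ is indecomposable, Lemma \ref{l:normal}(c,d) implies that
$u+\theta\in\{0,1\}$. This proves \eqref{e:claim}.

The elements of $H$ are normal and $1\notin H$, so by \eqref{e:claim}, $\bar
H$ has no nonzero idempotent. Hence $\bar H\subseteq\rad(E)$, and each
element of $1+H$ is bijective on $M$. Such an element induces the identity
on $\foc(\calf)$ and on $S/Z(\calf)$, so for either choice of $M$ it is
bijective on $S$.

Finally, let $u$ be any normal endomorphism. Then $\bar u-\bar u^2\in\bar H$
by Lemma \ref{l:normal}(b). By Lemma \ref{l:lift}, there is $\theta\in H$
such that $\bar u+\bar\theta$ is idempotent. Applying \eqref{e:claim} to
$u+\theta$, we get $u\in H$ or $u\in1+H$.
\end{proof}

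\section{Uniqueness of factorizations}\label{s:KRS}

We begin by matching a single factor, as in the classical proof.

\begin{Lem}\label{l:match}
Let $\calf=\prod_{j\in J}\cald_j$, where $\cald_j$ is an indecomposable
fusion system over $U_j$, with projection $f_j$. Let $\cale$ be an
indecomposable potent factor of $\calf$ over $T$, with projection $e$. Then
$ef_j|_T$ is an automorphism for some $j\in J$. For each such $j$, the
morphisms $f_j|_T\colon\cale\to\cald_j$ and
$e|_{U_j}\colon\cald_j\to\cale$ are isomorphisms.
\end{Lem}

\begin{proof}
Each $u_j=ef_j|_T$ is normal for $\cale$ by Lemma \ref{l:normal}(d,e). Fix
$1\ne x\in T$, and let $F$ be the finite set of those $j$ with $f_j(x)\ne1$.
If no $u_j$ is an automorphism, then $\sum_{j\in F}u_j$ lies in $R(\cale)$
and fixes $x$. This contradicts Proposition \ref{p:local}.

Now assume $u_j$ is an automorphism, and write $u_j^{-1}=1+\theta$ with
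$\theta\in H(\cale)$. Then
\[ g=f_ju_j^{-1}e|_{U_j}=f_je|_{U_j}+f_j\theta e|_{U_j} \]
is a nontrivial idempotent endomorphism of $U_j$. The first summand is
normal for $\cald_j$, and the second lies in $H(\cald_j)$ by Lemma
\ref{l:central}(a,b). So $g$ is normal, and $g=1$ because $\cald_j$ is
indecomposable. Thus the morphism $u_j^{-1}e|_{U_j}$ is inverse to $f_j|_T$,
and both claims follow.
\end{proof}

The abelian factors will be matched by counting them.

\begin{Lem}\label{l:count}
Let $L$ be a module whose endomorphism ring $\Lambda$ is local. In a
factorization of a fusion system $\calf$ into indecomposables, the cardinal
number of abelian factors isomorphic to $L$ depends only on $\calf$ and $L$.
\end{Lem}

\begin{proof}
Let $X(\calf)$ be the right $\Lambda$-module of homomorphisms $a\colon L\to
S$ whose image is central in $\calf$. Let $X_0(\calf)$ be the submodule of
those $a$ such that $ga\in\rad(\Lambda)$ for every homomorphism $g\colon
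S\to L$ that is trivial on $\foc(\calf)$. Then
$V(\calf)=X(\calf)/X_0(\calf)$ is a vector space over the division ring
$\Lambda/\rad(\Lambda)$. We show that its dimension is the number in
question.

Let $\calf=\prod\cale_i$, with projections $e_i$. A finite sum of elements
$a_i\in X(\cale_i)$ lies in $X_0(\calf)$ if and only if each $a_i$ lies in
$X_0(\cale_i)$. So $\bigoplus V(\cale_i)$ embeds in $V(\calf)$. Given $a\in
X(\calf)$, choose $0\ne x\in L$, and let $F$ be the finite set of those $i$
with $e_ia(x)\ne1$. Then $a-\sum_{i\in F}e_ia$ kills $x$, and so lies in
$X_0(\calf)$. Hence $V(\calf)=\bigoplus V(\cale_i)$.

Now let $\cale$ be an indecomposable fusion system over $T$ with
$V(\cale)\ne0$. Then $ga$ is a unit for some $a$ and $g$ as above, and
$a(ga)^{-1}g$ is a nonzero idempotent in $H(\cale)$. By Lemma
\ref{l:normal}(c,d) it is the identity. So $\cale$ is abelian and $T\cong
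L$. Conversely, for such $\cale$, the space $V(\cale)$ has dimension $1$.
\end{proof}

We can now prove Theorem \ref{ThA} in its version with operators. Recall
that factors are $\Omega$-invariant and that $\alpha$ is to commute with
$\Omega$. The assertion in Theorem \ref{ThA} that potency passes to factors
is part of Lemma \ref{l:central}(b).

\begin{Thm}\label{t:KRS}
Let $\calf=\prod_{i\in I}\cale_i=\prod_{j\in J}\cald_j$ be two
factorizations into indecomposables. Assume either that all $\cale_i$ are
potent, or that $I$ is finite and all but one of them are potent. Then there
are a bijection $\sigma\colon I\to J$ and a normal automorphism $\alpha$ of
$\calf$ with $\alpha(\cale_i)=\cald_{\sigma(i)}$ for all $i$.
\end{Thm}

\begin{proof}
Let $T_i$ and $U_j$ be the underlying groups of the factors, and $e_i$ and
$f_j$ the projections. Let $I_0\subseteq I$ and $J_0\subseteq J$ index the
abelian factors, and let $I_1$ and $J_1$ index the others. In Steps 1--3, we
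assume that all $\cale_i$ are potent.

\smallskip
\noindent\textbf{Step 1:} Say that $i\in I_1$ and $j\in J$ are
\emph{matched} if $e_if_j|_{T_i}$ is an automorphism. By Lemma
\ref{l:match}, each $i\in I_1$ is matched with some $j$, and then $j\in
J_1$, $f_j(T_i)=U_j$, and $e_i(U_j)=T_i$. If $j$ were matched with distinct
$i$ and $k$, then $T_k=e_kf_j(T_i)$ would be central by Lemma
\ref{l:central}(c), contrary to $k\in I_1$. In the same way, if $i$ were
matched with distinct $j$ and $l$, then $U_l=f_le_i(U_j)$ would be central.
So matching defines an injection $\sigma\colon I_1\to J_1$.

Assume $j\notin\sigma(I_1)$. Then $e_if_j(T_i)$ is central for all $i$: by
Proposition \ref{p:local} if $i\in I_1$, and trivially if $i\in I_0$.
Together with Lemma \ref{l:central}(c), this shows that $U_j=f_j(S)\le
Z(\calf)$, so $j\in J_0$. Hence $\sigma(I_1)=J_1$.

\smallskip
\noindent\textbf{Step 2:} Fix $j\in J_0$. We claim that the indecomposable
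module $U=U_j$ is isomorphic to $T_i$ for some $i\in I_0$. Assume otherwise,
and set $a_i=e_i|_U$ for $i\in I$.

Let $g\colon T_i\to U$ be a homomorphism that is trivial on $\foc(\cale_i)$.
Then $a_ig\in H(\cale_i)$. If $a_ig$ were an automorphism, then $\cale_i$
would be abelian and $T_i$ would be isomorphic to a summand of $U$, hence to
$U$. So $a_ig\in R(\cale_i)$, and $1-a_ig$ has an inverse $\beta$. Then
$1+g\beta a_i$ is inverse to $1-ga_i$ in $\End(U)$. For fixed $i$, the
elements $ga_i$ form a left ideal of $\End(U)$, which therefore lies in the
radical.

In particular, $f_ja_i\in\rad(\End(U))$ for each $i$. But each nontrivial
$x\in U$ is fixed by the finite sum of those $f_ja_i$ for which
$e_i(x)\ne1$. This is a contradiction, and proves the claim.

By Proposition \ref{p:local}, all abelian factors in both factorizations
thus have local endomorphism rings. By Lemma \ref{l:count}, $\sigma$ extends
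to a bijection $I\to J$ such that $T_i\cong U_{\sigma(i)}$ for $i\in I_0$.

\smallskip
\noindent\textbf{Step 3:} Choose isomorphisms
$\alpha_i\colon\cale_i\to\cald_{\sigma(i)}$, arbitrarily for $i\in I_0$, and
with $\alpha_i=f_{\sigma(i)}|_{T_i}$ for $i\in I_1$. Their product is an
automorphism $\alpha$ of $\calf$ with $\alpha(\cale_i)=\cald_{\sigma(i)}$.
It remains to show that $\alpha$ is normal.

For $i\in I_1$, the normal automorphism $e_i\alpha_i$ has the form
$1+\theta_i$ with $\theta_i\in H(\cale_i)$. Thus
\begin{equation}\label{e:alpha}
\alpha(x)=x\cdot\theta_i(x)\cdot\prod_{k\ne i}e_kf_{\sigma(i)}(x)
\qquad(i\in I_1,\ x\in T_i).
\end{equation}
Let $C$ be the product of the subgroup in Lemma \ref{l:central}(c) with the
three subgroups $\prod_{i\in I_1}\theta_i(T_i)$, $\prod_{i\in I_0}T_i$, and
$\prod_{j\in J_0}U_j$. All four are central in $\calf$ by Lemma
\ref{l:central}, and hence so is $C$. By \eqref{e:alpha}, $\alpha$ induces
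the identity on $S/C$. By \eqref{e:alpha} and \eqref{e:kill}, it is the
identity on $\foc(\calf)=\prod_{i\in I_1}\foc(\cale_i)$. So
$\alpha\in1+H(\calf)$.

\smallskip
\noindent\textbf{Step 4:} Now assume that $I$ is finite and that at most one
$\cale_i$ is not potent. We use induction on $|I|$, the case $|I|\le1$ being
clear. Choose $i$ such that $\cale_i$ is potent, and choose $j$ as in Lemma
\ref{l:match}. Write $e=e_i$, $f=f_j$, $e'=1-e$, and $f'=1-f$, and let
$T,U,T',U'$ be the respective images.

Since $e$ maps $U$ bijectively to $T$, we have $S=U\times T'$, and so $f'$
maps $T'$ bijectively to $U'$. Hence $\beta=fe+f'e'$ is an automorphism of
$S$ with $\beta(T)=U$ and $\beta(T')=U'$. By Lemma \ref{l:central}(c), the
subgroups $f'(T)=f'e(U)$ and $ef(T')$ are central. So is $f(T')$, because
$e|_U\colon\cald_j\to\cale_i$ is an isomorphism. By \eqref{e:kill}, $f'e$
and $fe'$ lie in $H(\calf)$, and so $\beta=1-f'e-fe'$ is a normal
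automorphism.

We now have $\beta(\cale_i)=\cald_j$ and $\prod_{k\ne
i}\beta(\cale_k)=\prod_{l\ne j}\cald_l$. Apply the induction hypothesis to
the last equality, extend the resulting normal automorphism by the identity
on $U$, and compose with $\beta$.
\end{proof}

\begin{Cor}\label{c:toral}
Every fusion system over a discrete $p$-toral group, saturated or not, is a
product of finitely many indecomposable subsystems. Any two such
factorizations differ by a normal automorphism and a permutation.
\end{Cor}

\begin{proof}
Existence follows from the descending chain condition on subgroups, as in
\cite[Proposition 2.7]{O}. Since $A(\calf)$ is discrete $p$-toral, $\calf$
is potent by Lemma \ref{l:potent}(b), and Theorem \ref{t:KRS} applies.
\end{proof}

In \cite[Corollary 5.3]{O}, the factorization itself is shown to be unique
when $Z(\calf)=1$ or $A(\calf)=1$. The exact condition is the following.

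\begin{Cor}\label{c:unique}
Let $\calf=\prod_{i\in I}\cale_i$ satisfy the hypotheses of Theorem
\ref{t:KRS}. This is the only factorization of $\calf$ into indecomposables
if and only if, for all $i\ne k$, there is no nontrivial homomorphism
$A(\cale_i)\to Z(\cale_k)$ with image central in $\cale_k$.
\end{Cor}

\begin{proof}
If there is no such homomorphism, then each element of $H(\calf)$ sends each
$T_i$ into itself. So all normal automorphisms preserve the $T_i$, and
uniqueness follows from Theorem \ref{t:KRS}. Conversely, such a homomorphism
defines $\theta\in H(\calf)$ with $\theta^2=0$. The normal automorphism
$1+\theta$ sends $T_i$ to a subgroup that projects nontrivially to both
$T_i$ and $T_k$, and so produces a different factorization.
\end{proof}

Our last corollary concerns the pro-fusion systems of Stancu and Symonds
\cite{SS}. These satisfy Definition \ref{d:fus} with closed subgroups as
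objects and with continuous morphisms, and we use nothing else about them.
Their finite products are defined as in Definition \ref{d:prod}.

\begin{Cor}\label{c:pro-p}
Let $\calf$ be a pro-fusion system over a finitely generated pro-$p$ group
$S$. Then $\calf$ is a product of finitely many indecomposable subsystems,
and any two such factorizations differ by a continuous automorphism of
$\calf$ and a permutation.
\end{Cor}

\begin{proof}
The number of nontrivial factors in a factorization is at most the minimal
number of generators of $S$. This gives existence.

Let $\calf^\delta$ be the fusion system over the discrete group $S$ whose
maps are the restrictions of those in $\calf$ to arbitrary subgroups. Every
endomorphism of $S$ is continuous, and $[S,S]$ is closed \cite[Chapter
1]{DDMS}. In particular, direct factors of $S$ are closed and projections
commute with taking closures. So $\calf$ and $\calf^\delta$ have the same
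factorizations and the same automorphisms. For $\lambda\in\Z_p$ and an
$\calf$-map $\varphi$ defined at $x$, we have
$(x^{-1}\varphi(x))^\lambda\equiv x^{-\lambda}\varphi(x^\lambda)$ modulo
$[S,S]$. Hence $A(\calf^\delta)$ is a finitely generated $\Z_p$-module. By
Lemma \ref{l:potent}(b), Theorem \ref{t:KRS} applies to $\calf^\delta$.
\end{proof}

\section{Counterexamples}\label{s:ex}

From now on $\Omega=1$, and discrete $p$-groups are understood to be locally
finite. The finite factorizations of $\calf_S(S)$ correspond exactly to those
of the group $S$, so we work with groups.

We first realize any homomorphism of abelian $p$-groups as the map from the
center of a group to its abelianization. The construction uses groups of
McLain type \cite{McL}, and a special case of Neumann's results \cite{Neu}
on direct factors of wreath products, which we prove directly.

\begin{Lem}\label{l:realize}
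Let $\iota\colon U\to V$ be a homomorphism of abelian $p$-groups, and let
$\kappa\ge|U|,|V|$ be an infinite cardinal. Then there are a $p$-group $X$
of cardinality $\kappa$ with $Z(X)=U$, and a surjection $\pi\colon X\to V$
with perfect kernel, such that $\pi|_U=\iota$, and $X/U$ is indecomposable
with trivial center.
\end{Lem}

\begin{proof}
For $m$ a power of $p$, let $\Gamma_m$ be the group of finitary upper
unitriangular matrices over $\Z/m$, with rows and columns indexed by
$\Q\cap[0,1]$. It is a countable $p$-group. It is perfect because the index
set is densely ordered, and the elementary matrix in position $(0,1)$ is
central of order $m$. So $\prod_{x\in U}\Gamma_{|x|}$ has a central subgroup
$\bigoplus_{x\in U}\langle x\rangle$. Divide out the kernel of the sum map
from this subgroup to $U$, and take the product with $\kappa$ copies of
$\Gamma=\Gamma_p$. The result is a perfect $p$-group $P$ of cardinality
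$\kappa$ with $U\le Z(P)$.

Set $L=P\times V$, and embed $U$ in $Z(L)$ by $x\mapsto(x,\iota(x))$. Let
$X$ be the quotient of the regular wreath product $L\wr\Gamma$ by the kernel
of the sum map $\bigoplus_\Gamma U\to U$. Then $|X|=\kappa$, $U\le Z(X)$,
and $X/U=(L/U)\wr\Gamma$. Adding the $V$-coordinates in the base group
defines a surjection $\pi\colon X\to V$ that extends $\iota$. Its kernel is
generated by conjugates of $P$ and $\Gamma$, and so is perfect.

Set $Y=X/U$, and let $K$ be its base group. Since $L/U\ne1$ and $\Gamma$
permutes the coordinates freely, an element of $Y$ that centralizes one
coordinate subgroup lies in $K$. Since supports are finite, no nontrivial
element of $K$ is centralized by a subgroup of $Y$ with infinite image in
$\Gamma$. These two facts show that $Z(Y)=1$, and hence that $Z(X)=U$.

Assume $Y=Y_1\times Y_2$. If $a$ lies in one coordinate subgroup, then $a$
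centralizes the other coordinate subgroups, and hence so do its components
in $Y_1$ and $Y_2$. These components therefore lie in $K$, and $K=(K\cap
Y_1)\times(K\cap Y_2)$. One factor, say $Y_1$, has infinite image in
$\Gamma$, and then $K\cap Y_2=1$. So $K\le Y_1$, and $Y_2\le C_Y(K)\le K$.
Thus $Y_2=1$.
\end{proof}

We glue such groups along their abelianizations.

\begin{Lem}\label{l:glue}
Let $W$ be an abelian $p$-group. For $1\le s\le n$, let $q_s\colon W\to V_s$
be surjective, and let $(X_s,\pi_s)$ be as in Lemma \ref{l:realize} for some
$\iota_s\colon U_s\to V_s$. Set
\[ G=\bigl\{(w,x_1,\dots,x_n)\in W\times X_1\times\dots\times X_n\bigm|
q_s(w)=\pi_s(x_s)\text{ for all $s$}\bigr\}. \]
\begin{enuma}
\item $G/[G,G]=W$ and $Z(G)=G\cap(W\times U_1\times\dots\times U_n)$.
\item Consider idempotents $e\in\End(W)$ and numbers $\eps_s\in\{0,1\}$,
with $\eps_1=0$, such that $q_s(e-\eps_s)$ factors through $\iota_s$ for
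each $s$. If these conditions force $e=0$ and $\eps_s=0$ for all $s$, then
$G$ is indecomposable.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} The projection $G\to W$ is onto with perfect kernel
$\prod\Ker(\pi_s)$, and each projection $G\to X_s$ is onto.

\textbf{(b)} Assume $G=G'\times G''$. The images of the two factors in
$X_s/U_s$ commute and generate that group. Since it is indecomposable with
trivial center, exactly one of the images is trivial. Set $\eps_s=0$ if it
is that of $G'$, and $\eps_s=1$ otherwise. We can assume that $\eps_1=0$.

Let $e\in\End(W)$ be induced by the projection to $G'$. If $\eps_s=0$, then
the composite $G\to G'\to X_s$ has image in $U_s$. It induces $y\colon W\to
U_s$ with $q_se=\iota_sy$. If $\eps_s=1$, the same argument applies to $G''$
and $1-e$. So by hypothesis all $\eps_s$ vanish and $e=0$; that is, $G'\le
Z(G)$ and $G'\le[G,G]$. An abelian direct factor meets $[G,G]$ trivially, so
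$G'=1$.
\end{proof}

In the next proof, $u$ and $1-u$ play the part of the coprime integers in
Kurosh's example of a torsion free group with two different factorizations
(see \cite{Kur}).

\begin{proof}[Proof of Theorem \ref{ThB}]
Set $E=\End(U)$. By Lemma \ref{l:lift}, there are a right ideal $L$ with no
nonzero idempotent and an element $u\in E$, such that $u-u^2\in L$ and $u+L$
has no idempotent. Writing $c=(1-u)c+uc$ for $c\in uE\cap(1-u)E$, we see
that
\begin{equation}\label{e:cap}
uE\cap(1-u)E=(u-u^2)E\subseteq L.
\end{equation}

Consider any group $G$ as in Lemma \ref{l:glue} with $n=2$, $W=U_s=V_s=U$,
and
\[ \iota_1=u,\qquad\iota_2=1-u,\qquad q_1=1,\qquad q_2=\pm1. \]
Its abelianization is $U$. Its center is isomorphic to $\{(a,b)\in U^2\mid
ua=(1-u)b\}$, which is isomorphic to $U$ via $(a,b)\mapsto a+b$, with
inverse $z\mapsto((1-u)z,uz)$. If $e$ and $\eps_2$ are as in Lemma
\ref{l:glue}(b), then $e\in uE$ and $e-\eps_2\in(1-u)E$. If $\eps_2=1$, then
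$e-u\in L$ by \eqref{e:cap}, which is impossible. So $\eps_2=0$, and then
$e\in L$ and $e=0$. Thus $G$ is indecomposable.

Fix infinite cardinals $\kappa'>\kappa\ge|U|$. For $s=1,2$, let
$(X_s,\pi_s)$ and $(X'_s,\pi'_s)$ realize $\iota_s$ as in Lemma
\ref{l:realize}, with cardinalities $\kappa$ and $\kappa'$. Set
$Y_s=X_s\times X'_s$ and $\rho_s=\pi_s\times\pi'_s\colon Y_s\to U^2$. For a
$2\times2$ matrix $N$ over the commutative ring $\Z[u]\subseteq E$, regard
$N\rho_s$ as a map to $Z(Y_s)=U^2$. The endomorphism $1+N\rho_s$ of $Y_s$ is
the identity on $\Ker(\rho_s)$ and induces $1+\iota_sN$ on the quotient
$U^2$. Hence every invertible matrix over $\Z[u]$ that is congruent to $1$
modulo $\iota_s$ is induced by an automorphism of $Y_s$. Set
\[ M=\begin{pmatrix}1&u\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-u&1\end{pmatrix}
\begin{pmatrix}1&u\\0&1\end{pmatrix}
\qquad\text{and}\qquad
\tau=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \]
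Then $M\equiv1$ modulo $u$, and $M\equiv\tau$ modulo $1-u$. So there are
$\gamma_s\in\Aut(Y_s)$ with $\rho_1\gamma_1=M\rho_1$ and
$\rho_2\gamma_2=\tau^{-1}M\rho_2$, and $\gamma_1\times\gamma_2$ restricts to
an isomorphism
\[ \{(y_1,y_2)\mid\rho_1(y_1)=\rho_2(y_2)\}\ \cong\
\{(y_1,y_2)\mid\rho_1(y_1)=\tau\rho_2(y_2)\}. \]
The left side is $G_1\times G_2$, where $G_1$ is glued from $X_1$ and $X_2$,
and $G_2$ from $X'_1$ and $X'_2$. The right side is $G_3\times G_4$, where
$G_3$ is glued from $X_1$ and $X'_2$, and $G_4$ from $X'_1$ and $X_2$ with
$q_2=-1$. All four are groups of the kind considered above, and
$|G_1|=\kappa<\kappa'=|G_3|=|G_4|$.
\end{proof}

For Theorem \ref{ThC} we use a special case of Lemma \ref{l:glue}. Let $W$
be a countable abelian $p$-group, and let $q_1,\dots,q_n$ be nonzero
homomorphisms from $W$ to abelian groups. Write $G(W;q_1,\dots,q_n)$ for the
group obtained with $V_s=q_s(W)$ and $U_s=0$, where $X_s$ is countable and
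is chosen to depend only on $V_s$. Its center is $\bigcap\Ker(q_s)$. An
isomorphism $W\to W'$ that carries one list of homomorphisms to another
induces an isomorphism of these groups. The product of two such groups, on
$W$ and $W'$, is the group on $W\oplus W'$ defined by the two lists
together. Also,
\begin{equation}\label{e:indec}
\text{$G(W;q_1,\dots,q_n)$ is indecomposable if $W$ is reduced and
$\Ker(q_1)\le pW$.}
\end{equation}
Indeed, for $e$ as in Lemma \ref{l:glue}(b) we have $e(W)\le pW$, so
$e(W)=pe(W)$ is divisible. Hence $e=0$, and then $\eps_sq_s=0$ gives
$\eps_s=0$.

The remaining examples exploit the failure of the exchange property for
unbounded direct sums of cyclic $p$-groups, which goes back to \cite{CJ}.
The next lemma lets us move a homomorphism from one summand to another.

\begin{Lem}\label{l:move}
Let $N\le W$ and $N'\le W'$ be abelian groups, and let $\chi\colon W\to D$
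and $\chi'\colon W'\to D$ be homomorphisms to an abelian group. Assume there
are $g\colon W\to N'$ and $g'\colon W'\to N$ with $\chi'g=\chi$ and $\chi
g'=\chi'$. Then there is $\phi\in\Aut(W\oplus W')$ that induces the identity
modulo $N\oplus N'$ and satisfies $\chi'\pr_2\phi=\chi\pr_1$.
\end{Lem}

\begin{proof}
Apply first $(w,w')\mapsto(w-g'(w'),w')$, and then
$(w,w')\mapsto(w,w'+g(w))$.
\end{proof}

We say that a homomorphism $\chi\colon W\to D$ of abelian $p$-groups is
\emph{full} on $N\le W$ if each element of $D$ has a preimage in $N$ of the
same order. In this case, every homomorphism from a direct sum of cyclic
$p$-groups to $D$ lifts to $N$. If $D$ is divisible and $\chi$ is full on
$W$, then it is full on $pW$: given $0\ne y\in D$, write $y=py'$, lift $y'$
to an element of the same order, and multiply by $p$.

For the rest of the paper, set $C=\Z/p^\infty$. If $W$ is a direct sum of
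cyclic $p$-groups of unbounded orders, then any homomorphism $W\to C$ that
is injective on each summand is full on $W$.

\begin{Lem}\label{l:hat}
Let $M$ be a subgroup of a divisible abelian $p$-group $D$. Let $B$ and $B'$
be direct sums of cyclic $p$-groups, with full homomorphisms $\pi\colon B\to
D/M$ and $\pi'\colon B'\to D/M$. Set $\widehat B=\{(d,b)\in D\oplus B\mid
d+M=\pi(b)\}$, and define $\widehat B'$ similarly.
\begin{enuma}
\item $\widehat B/M=B$ and $\bigcap_np^n\widehat B=M$. In particular,
$\widehat B/p\widehat B=B/pB$.
\item There is an isomorphism $\widehat B\oplus B'\to B\oplus\widehat B'$
that preserves the coordinate in $D$ and induces the identity on $B/pB\oplus
B'/pB'$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} The first formula is clear, and implies that
$\bigcap_np^n\widehat B\le M$. Given $m\in M$ and $n\ge1$, write $m=p^nd$,
and lift $d+M$ to $b\in B$ with $p^nb=0$. Then $p^n(d,b)=(m,0)$.

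\textbf{(b)} Apply Lemma \ref{l:move} to $\pi$ and $\pi'$, with $N=pB$ and
$N'=pB'$, and restrict $\Id_D\oplus\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThC}]
\textbf{(a)} We first recall why $U$ has a direct summand that is an
unbounded direct sum of cyclic groups. The reduced part $R$ of $U$ is
unbounded, so its first Ulm factor has the form $B\oplus B'$, where both
summands are unbounded direct sums of cyclic groups. By Zippin's existence
theorem, there is a countable reduced $p$-group $R'$ whose first Ulm factor
is $B'$ and whose other Ulm factors are those of $R$. By Ulm's theorem,
$R\cong B\oplus R'$. (See \cite[\S\S\,76--77]{Fuchs} for both theorems.) The
same applies to $V$. After passing to smaller summands, we can write
\[ U=U_0\oplus\bigoplus_{n\ge1}\Z/p^{a_n},\qquad
V=V_0\oplus\bigoplus_{n\ge1}\Z/p^{b_n},\qquad
0<a_1<b_1<a_2<b_2<\cdots. \]

Let $W$ and $W'$ be the sums of the $\Z/p^{b_n}$ over odd and even $n$,
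respectively. Let $N\le pW$ and $N'\le pW'$ be the corresponding sums of the
subgroups of order $p^{a_n}$, and let $q$ and $q'$ be the quotient maps to
$W/N$ and $W'/N'$. Choose $\chi\colon W\to C$ and $\chi'\colon W'\to C$
injective on each summand. They are full on $N$ and $N'$, so by Lemma
\ref{l:move},
\begin{equation}\label{e:swap}
G(W;q,\chi)\times G(W';q')\cong G(W;q)\times G(W';q',\chi').
\end{equation}
All four groups are indecomposable by \eqref{e:indec}. The first is not
isomorphic to the fourth, since $W\not\cong W'$. Nor is it isomorphic to the
third: the quotient $G/Z(G)[G,G]$ contains $N/(N\cap\Ker\chi)\cong C$ for
the first group, and is the reduced group $W/N$ for the third.

Let $x\in\End(N)$ embed each summand in the next in such a way that $\chi
x=\chi|_N$. Then $1-x$ is injective, and $\chi$ identifies its cokernel with
the direct limit $C$ of the summands. So $N\cap\Ker\chi\cong N$. The group
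\eqref{e:swap} therefore has center isomorphic to $N\oplus N'$, and its
abelianization is $W\oplus W'$.

Finally, let $X$ be a countable group that realizes the zero map $U_0\to
V_0$ as in Lemma \ref{l:realize}. It is indecomposable by Lemma
\ref{l:glue}(b), applied with $n=1$ and $q_1=1$. The product $S$ of $X$ with
the group \eqref{e:swap} has the required properties.

\smallskip
\noindent\textbf{(b)} Set $D_0=\bigoplus_{n\ge1}C$, and let $M_0\le D_0$ be
the sum of the subgroups of order $p^n$ in the $n$-th summands. Let
$\lambda\colon M_0\to D_0$ be multiplication by $p^{n-1}$ on the $n$-th
summand, so that $\Ker\lambda=pM_0$. Set
\[ D=D_0\oplus D_0\qquad\text{and}\qquad
M=\{(m,\lambda(m))\mid m\in M_0\}. \]
Define $r\colon D\to D_0$, $\chi\colon D\to C$, and $x\colon D\to D$ by
\[ r(d,d')=d',\qquad\chi(d,d')=\sum_nd_n,\qquad
x(d,d')=\bigl((0,d_1,d_2,\dots),0\bigr). \]
Then
\[ \chi x=\chi,\qquad rx=0,\qquad x(M)=pM=M\cap\Ker r,\qquad\chi(M)\ne0. \]

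Choose a countable direct sum $B$ of cyclic $p$-groups and a full
homomorphism $\pi\colon B\to D/M$, and set $W=\widehat B$. This group is
reduced by Lemma \ref{l:hat}(a). We regard $r$ and $\chi$ as homomorphisms
on $W$, and write $q$ for reduction modulo $p$ on both $W$ and $B$. Since
$\pi$ is full on $pB$, the endomorphism of $D/M$ induced by $x$ is covered
by some $y\colon B\to pB$. Then $g(d,b)=(x(d),y(b))$ defines an endomorphism
of $W$ with $\chi g=\chi$, and with image in $N=\Ker q\cap\Ker r$.

By \eqref{e:indec}, the group
\[ S=G\bigl(W;(q,r)\bigr)\times G\bigl(W;(\chi,q),r\bigr)\times G(B;q) \]
is a product of three indecomposable groups. It is defined by the four
homomorphisms that send $(w_1,w_2,b)\in W\oplus W\oplus B$ to
\[ (qw_1,rw_1),\qquad(\chi w_2,qw_2),\qquad rw_2,\qquad qb. \]
By Lemma \ref{l:move}, applied to the two copies of $W$ with $N'=N$ and
$g'=g$, we can replace $\chi w_2$ by $\chi w_1$ in this list without
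changing the other entries. We then apply Lemma \ref{l:hat}(b) to the last
two summands. This shows that $S$ is also defined by the homomorphisms that
send $(w_1,b,w_3)\in W\oplus B\oplus W$ to
\[ (qw_1,rw_1),\qquad(\chi w_1,qb),\qquad rw_3,\qquad qw_3. \]
Thus $S\cong G(W\oplus B;q_1,q_2)\times G(W;q,r)$, where $q_1(w,b)=(qw,rw)$
and $q_2(w,b)=(\chi w,qb)$. The second factor is indecomposable by
\eqref{e:indec}.

For the first factor, let $e$ be an idempotent with $q_1e=0$ and
$q_2e=\eps_2q_2$. It preserves $\bigcap_np^n(W\oplus B)=M$, so $e(M)\le
M\cap\Ker r=pM$. Since $M$ is reduced, $e(M)=0$. Since $q_2(M)\ne0$, we get
$\eps_2=0$. Hence $e$ has image in $p(W\oplus B)$, and so $e=0$. By Lemma
\ref{l:glue}(b), this factor is also indecomposable.

\smallskip
\noindent\textbf{(c)} We need two observations, both of which also hold for
pro-$p$ groups.
\begin{enumerate}[\rm(i)]
\item If $X_1\times X_2$ has an abelian subgroup of index $p$, then $X_1$ or
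$X_2$ is abelian. Indeed, that subgroup lies in the product of its two
projections, so one of the projections is onto.
\item Let $G=X\circ Y$ be a central product in which $[Y,Y]=Z(Y)$ is
identified with a subgroup of $Z(X)$. If $X$ is indecomposable, then so is
$G$. To see this, let $G=G'\times G''$. The centralizer $X=C_G(Y)$ is the
product of its intersections with the two factors, so we can assume $X\le
G''$. Then $G'$ is a quotient of the abelian group $G/X$. Hence $G'\le
Z(G)\le X\le G''$, and $G'=1$.
\end{enumerate}

For a reduced abelian $p$-group $W\ne0$, set $X(W)=(W\oplus
W/pW)\rtimes\Z/p$, where a generator acts by $(w,c)\mapsto(w,c+\bar w)$. The
center of $X(W)$ is $pW\oplus W/pW$. This group is reduced, and is generated
by $p$-th powers and commutators of $X(W)$. So an abelian direct factor of
$X(W)$ is both divisible and reduced, and hence trivial. By (i), $X(W)$ is
indecomposable.

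Let $B$ and $B'$ be the sums of the $\Z/p^n$ over odd and even $n\ge1$,
respectively. Apply Lemma \ref{l:hat} with $D=C$, with $M$ of order $p$, and
with any full homomorphisms to $D/M\cong C$. The isomorphism in Lemma
\ref{l:hat}(b) extends to an isomorphism
\[ X(\widehat B)\times X(B')\cong X(B)\times X(\widehat B') \]
that is the identity on $M$, on the summands $B/pB$ and $B'/pB'$, and on the
two acting groups $\Z/p$. Let $Y$ be nonabelian of order $p^3$, and identify
$Z(Y)$ with $M$. We get
\[ S=\bigl(X(\widehat B)\circ Y\bigr)\times X(B')\ \cong\
X(B)\times\bigl(X(\widehat B')\circ Y\bigr), \]
where all four factors are indecomposable, using (ii). The center of $X(B')$
is a direct sum of cyclic groups, none of order $p^2$. That of $X(B)$ has a
summand $\Z/p^2$, and that of $X(\widehat B')\circ Y$ has nonzero elements
of infinite height. So the two factorizations are inequivalent.

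The group $S$ is countable of class $2$, and has an abelian normal subgroup
$K$ of finite index. It remains to check the continuity axiom for
$\calf_S(S)$. Let $P$ be the union of a chain $P_1\le P_2\le\cdots$, and let
$\varphi\colon P\to S$ be given on each $P_n$ by conjugation by some $g_n\in
S$. The group $C_K(P_n)$ depends only on the image of $P_n$ in the finite
group $S/K$. So both $C_K(P_n)$ and $C_S(P_n)K/K$ are eventually constant,
and hence so is $C_S(P_n)$. The descending sequence of cosets $g_nC_S(P_n)$
thus has a common element $g$, and $\varphi$ is conjugation by $g$.

\smallskip
\noindent\textbf{(d)} Keep $B$ and $B'$ as in (c), with full homomorphisms
$\chi\colon B\to C$ and $\chi'\colon B'\to C$. Let $W$ and $W'$ be their
Pontryagin duals: the cartesian products of the $\Z/p^n$ over odd and even
$n$. Dual to $\chi$ and $\chi'$ are embeddings of $\Z_p$ in $W$ and $W'$. By
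Lemma \ref{l:move} (with $N=pB$ and $N'=pB'$) and duality, there is a
continuous automorphism $\psi$ of $W\oplus W'$ that carries the first
embedding to the second, and is the identity on the subgroup $W[p]\oplus
W'[p]$ of elements killed by $p$.

Set $X=(W\oplus W[p])\rtimes\Z/p$, where a generator acts by
$(w,c)\mapsto(w+c,c)$, and define $X'$ similarly from $W'$. Then $Z(X)=W$
and $[X,X]=W[p]\le W$. An abelian direct factor of $X$ lies in $W$ and meets
$W[p]$ trivially, so it is torsion free. The continuous projection to that
factor then kills the torsion subgroup of $W$, which is dense in $W$, and so
the factor is trivial. By (i), $X$ is indecomposable, and similarly so is
$X'$.

Let $Y$ be the Heisenberg group over $\Z_p$, and identify $Z(Y)=\Z_p$ with
its image in $W$ or $W'$. Extend $\psi$ to an automorphism of $X\times X'$
by the identity on the other coordinates. It induces an isomorphism
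\[ (X\circ Y)\times X'\cong X\times(X'\circ Y) \]
of countably based pro-$p$ groups of class $2$, and all four factors are
indecomposable, using (ii). Now $X'\not\cong X$, since their centers are not
isomorphic. Also $X'\not\cong X'\circ Y$, since only the first has a
commutator subgroup of exponent $p$. So these factorizations are
inequivalent.
\end{proof}

\end{document}
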